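# An exact factorization of the gravitational flux through the Kerr horizon for circular equatorial orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that each multipole of the gravitational-wave flux absorbed by a Kerr black hole from a small body on a circular equatorial orbit factorizes exactly into closed-form functions and three residual functions. The closed-form part contains the superradiant zero and the light-ring pole. It also contains every logarithm, polygamma function and nonpolynomial function of the spin that occurs in the post-Newtonian (PN) expansion. We prove that the residual functions are power series in the orbital velocity whose coefficients are polynomials in the spin with rational coefficients. These series converge at small velocity, uniformly up to extremal spin. The same three functions give the flux at infinity, and the residual amplitudes at the horizon and at infinity are related by $\ell\to-\ell-1$. We compute them through relative 2.5PN order for every $(\ell,m)$ and every spin.

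## I. Introduction

A compact body spiraling into a massive black hole exchanges energy with the hole through the horizon. The exchange changes sign when the orbital frequency $\Omega$ crosses the horizon frequency $\Omega_{\rm H}$ [1], and over a long inspiral it can shift the gravitational-wave phase by thousands of radians [2]. Waveform models therefore need an analytical description of it.

The PN expansion of the absorbed flux began with Refs. [3,4]. For Kerr it is now known analytically through 11PN order for equatorial orbits [5] and 12PN order for spherical ones [6], and it has been fitted numerically to 20PN order [7]. The analytical series include only the multipoles $\ell\le6$.

Following the factorization of the flux at infinity [8] and of the nonspinning horizon flux [9], Taracchini, Buonanno, Hughes and Khanna [10] proposed

$$F^{\rm H}_{\ell m}=\left(1-\frac{\Omega}{\Omega_{\rm H}}\right)F^{\rm H,N}_{\ell m}\,\hat S^2\,(\tilde f^{\rm H}_{\ell m})^2,\qquad \tilde f^{\rm H}_{\ell m}=(\tilde\rho^{\rm H}_{\ell m})^\ell. \tag{1}$$

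Here $F^{\rm H,N}_{\ell m}$ is the leading term and $\hat S$ is an effective source. This form was carried to 11PN order in Ref. [5], and it underlies a recent effective-one-body model [11]; Ref. [12] treats noncircular orbits. Its residual factor is obtained by matching to a PN series. It inherits the logarithms, polygamma functions and spin-dependent denominators of that series.

A second line of work uses the solutions of Mano, Suzuki and Takasugi (MST) [13,14], or the equivalent confluent-Heun connection formulae [15], to collect transcendental terms into Gamma functions. It has been applied to radiation at infinity [16–19], and to absorption in Schwarzschild scattering at leading post-Minkowskian order [20]. The closest work to ours is that of Cipriani, Nagar, Fucito and Morales [21]. They factorize the nonspinning waveform at infinity with rational residuals, computed to 10PN order.

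We apply this idea to the horizon flux in Kerr, and replace Eq. (1) by the identity (14). The Gamma-function connection coefficients we use are known [13,15]. To our knowledge, the following results are new:

- the expression of both fluxes through the same two real amplitudes;
- the proof, at the physical integer values of $\ell$, that these amplitudes converge and are polynomial in the spin at every order;
- explicit horizon amplitudes for all multipoles (for the nonspinning waveform at infinity, see Ref. [22]).

Section II reduces the fluxes to Wronskians and a source functional. Section III states and derives the factorization. Section IV compares it with known PN results, and Sec. V concludes. Appendices A and B contain two of the proofs, and Appendix C gives the explicit amplitudes.

We set $G=c=M=1$. The small body has mass $\mu$, and the spin satisfies $|q|<1$, with $q<0$ for retrograde orbits. Modes are spheroidal, with $\ell\ge2$ and $1\le m\le\ell$; the total flux is twice their sum. The parity $p\in\{0,1\}$ is that of $\ell+m$. We write

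$$v=\Omega^{1/3},\quad \omega=m\Omega,\quad \epsilon=2\omega,\quad w=m-q\omega,\quad L=\ell(\ell+1),$$

$$\kappa=\sqrt{1-q^2},\quad r_\pm=1\pm\kappa,\quad \Omega_{\rm H}=\frac{q}{2r_+},\quad \tau=\frac{\epsilon-mq}{\kappa}.$$

## II. Gravitational-wave fluxes from the Teukolsky equation

### A. Radial equation and source

Let $\Delta=r^2-2r+q^2$, $K=\omega r^2-qw$, and $\Theta=\int K\,dr/\Delta=\omega r+\epsilon\ln r+O(1/r)$. With $R=e^{i\Theta}y$, the homogeneous radial equation of spin weight $-2$ becomes

$$\Delta y''+(2iK-\Delta')y'-(\lambda+6i\omega r)y=0, \tag{2}$$

where $\lambda=L-2+O(q\omega)$ is the separation constant. The Wronskian $W(y_1,y_2)=e^{2i\Theta}(y_1y_2'-y_2y_1')/\Delta$ is constant. The standard solutions are $y^{\rm up}\sim r^3$ and $y^{\rm dn}\sim e^{-2i\Theta}/r$ at infinity, and $y^{\rm in}\sim\Delta^2e^{-2i\Theta}$ and $y^{\rm out}\sim1$ at the horizon.

Normalize the spheroidal harmonic by $\int S^2\sin\theta\,d\theta=1$, and let $\mathcal L_s=\partial_\theta-m/\sin\theta+q\omega\sin\theta+s\cot\theta$. We denote by $S_0,S_1,S_2,\dots$ the equatorial values of $S,\ \mathcal L_2S,\ \mathcal L_1\mathcal L_2S,\dots$. The angular equation and its derivatives give

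$$S_{j+2}+2wS_{j+1}+[\lambda-j(j-3)]S_j+2q\omega\,j(j-4)S_{j-1}=0. \tag{3}$$

For an orbit of radius $r$, put $u=r^{-1/2}$, $\beta=\sqrt r-q$ and $\gamma=(1-3u^2+2qu^3)^{-1/2}$. The energy and angular momentum obey $E(r^2+q^2)-qL_z=\mu\gamma\Delta$ and $L_z-qE=\mu\gamma\beta$. Also $\omega=wu^3$ and $K=w\beta$. The point-particle source integral [14] then reduces to the functional

$$J[y]=\left[S_2-\frac{2i(q+2\beta)}{r}S_1\right]y+2i\beta S_1y'-\beta^2S_0\left(y''-\frac{2y'}{r}\right), \tag{4}$$

evaluated on the orbit. Inside the orbit, the retarded solution is, up to a phase,

$$\sqrt{\frac{\pi}{2}}\,\mu\sigma\,\frac{J[y^{\rm up}]\,y^{\rm in}}{W(y^{\rm in},y^{\rm up})},\qquad \sigma=\frac{\gamma}{r^2(1+qu^3)}.$$

Outside the orbit, "in" and "up" are interchanged.

### B. Reality of the source

The Teukolsky–Starobinsky identities [1,23] state that

$$\mathcal Ty=|C|^{-1}\Delta^2e^{-2i\Theta}\,\bar y'''' \tag{5}$$

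is an antilinear involution on the solutions of Eq. (2), where

$$|C|^2=\lambda^2(\lambda+2)^2+8q\omega w\lambda(5\lambda+6)+96q^2\omega^2\lambda+144\omega^2(1+q^2w^2).$$

Up to constants, $\mathcal T$ exchanges up with dn and in with out. The outward energy flux of a solution is

$$\frac{4\omega}{\pi|C|^2}\,Q[y],\qquad Q[y]=\frac i2|C|\,W(y,\mathcal Ty). \tag{6}$$

For $y^{\rm up}$ and $y^{\rm in}$, these are the two flux formulae of Ref. [1].

Appendix A shows that a solution with $J[y]=0$ has $Q[y]=0$, and hence $\mathcal Ty\propto y$. The antilinear functionals $J\circ\mathcal T$ and $\bar J$ therefore have the same kernel and are proportional. Since $\mathcal T^2=1$,

$$J[\mathcal Ty]=e^{i\varphi}\,\overline{J[y]}, \tag{7}$$

with a real $\varphi$ independent of $y$. Likewise $|W(\mathcal Ty_1,\mathcal Ty_2)|=|W(y_1,y_2)|$, because alternating forms in two dimensions are proportional. Inserting the retarded solution in Eq. (6) now gives

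$$|F^{\rm H}_{\ell m}|=\frac{\mu^2\sigma^2\omega}{|C|}\left|\frac{J[y^{\rm up}]\,J[y^{\rm dn}]\,W(y^{\rm in},y^{\rm out})}{W(y^{\rm in},y^{\rm up})\,W(y^{\rm out},y^{\rm dn})}\right|. \tag{8}$$

The sign of $F^{\rm H}_{\ell m}$ is that of $\Omega-\Omega_{\rm H}$, and the case $\Omega=\Omega_{\rm H}$ is understood by continuity. Interchanging (in, out) with (up, dn) gives $F^\infty_{\ell m}$. Equation (8) holds for every orbit outside the light ring, and it does not depend on how the four solutions are normalized.

## III. Factorization of the energy fluxes

### A. The factorized fluxes

Let $\nu=\ell+\delta$ be the renormalized angular momentum [13,14], with

$$\delta=\nu_2\epsilon^2+O(\epsilon^3),\qquad \nu_2=-\frac{15L^2+13L+24}{2L(2\ell+1)(4L-3)}. \tag{9}$$

Define a far-zone and a near-zone coefficient,

$$c=(-i\epsilon)^{2\nu+1}\frac{\Gamma(-2\nu-1)\,\Gamma(\nu+1-i\epsilon)}{\Gamma(2\nu+1)\,\Gamma(-\nu-i\epsilon)}, \tag{10}$$

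$$d=(2\kappa)^{2\nu+1}\frac{\Gamma(-2\nu-1)\,\Gamma(\nu+1-i\epsilon)\,\Gamma(\nu+1-i\tau)}{\Gamma(2\nu+1)\,\Gamma(-\nu-i\epsilon)\,\Gamma(-\nu-i\tau)}. \tag{11}$$

For real $\nu$, put $\mathcal G=|\Gamma(\nu+1+i\epsilon)|^2/[2\Gamma(2\nu+1)\Gamma(2\nu+2)]$. Euler's reflection formula gives

$$\begin{aligned}
c&=\epsilon^{2\nu+1}e^{\pi\epsilon}\,\mathcal G\left[i+\frac{e^{-2\pi\epsilon}-\cos2\pi\nu}{\sin2\pi\nu}\right],\\
{\rm Im}\,d&=\frac{\mathcal G}{\pi}(2\kappa)^{2\nu+1}|\Gamma(\nu+1+i\tau)|^2\sinh\frac{2\pi mr_+(\Omega-\Omega_{\rm H})}{\kappa}.
\end{aligned} \tag{12}$$

We also need the constants

$$\zeta=\frac{(\ell+1)(\ell+2)}{\ell(\ell-1)},\qquad \Pi=\frac{(\ell-m)!\,(\ell+m)!}{[(\ell-m)!!\,(\ell+m)!!]^2},$$

and the parity-dependent factors

$$(N,\ \xi,\ \hat S)=\begin{cases}\left(\dfrac{\zeta\Pi}{2},\ \ \zeta,\ \ \dfrac E\mu\right),&p=0,\\[8pt] \left(\dfrac{2\zeta}{\ell^2\Pi},\ \ -\dfrac{\ell+2}{\ell-1},\ \ \dfrac{vL_z}{\mu}\right),&p=1.\end{cases} \tag{13}$$

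Our main result is the following. For each $(\ell,m)$ there are a number $v_0>0$ and real functions $f_+,f_-,k$ of $(v,q)$, equal to 1 at $v=0$, such that for $0<v<v_0$ and all $|q|<1$,

$$\boxed{F^{\rm H}_{\ell m}=2m\mu^2N\,v^{4\nu+7+2p}\,\hat S^2\;k\,{\rm Im}\,d\;\left|\frac{f_-+\xi v^{-4\nu-2}c\,f_+}{1-\zeta^2k\,c\,d}\right|^2} \tag{14}$$

and

$$F^\infty_{\ell m}=2m\mu^2N\,v^{3-4\nu+2p}\,\hat S^2\;{\rm Im}\,c\;\left|\frac{(\xi/\zeta)f_++\zeta k\,v^{4\nu+2}d\,f_-}{1-\zeta^2k\,c\,d}\right|^2. \tag{15}$$

These functions have three properties.

**(i) Rationality and convergence.** The functions $f_\pm$, $k$ and $\delta$ are power series in $v$ with coefficients in $\mathbb Q[q]$. They converge for $|v|<v_0$, uniformly on $|q|\le1$. Only powers of $v^3$ occur in $k$ and $\delta$.

**(ii) Reflection.** For each parity there is a formal series $f(n)$ in $v$, with coefficients rational in $n$ and polynomial in $m$ and $q$. To any fixed order and for all sufficiently large $\ell$, it satisfies $f_+=f(\ell)$ and $f_-=f(-\ell-1)$.

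**(iii) Explicit form.** Through $v^5$, $f(n)$ is given by Eqs. (C5) and (C6). For every $\ell\ge2$, up to $O(v^6)$,

$$f_+=f(\ell),\qquad f^{\rm H}=f(-\ell-1),\qquad k=1+\frac{8(2\ell+1)m^2}{L^2}\,qv^3, \tag{16}$$

where $f^{\rm H}=f_-+O(v^{2\ell-2})$ is defined in Eq. (20).

We derive Eqs. (14) and (15) next. Properties (i) and (ii) are proved in Appendix B, and (iii) in Appendix C.

### B. Derivation

Let $X=r-r_-$ and $\Lambda_n=(n+2-i\epsilon)(n-1+i\epsilon)$. The hypergeometric and Kummer equations

$$\Delta\phi''+2[(i\epsilon-1)(r-1)+i\kappa\tau]\phi'=\Lambda_n\phi,$$

$$X^2g''+[i\epsilon X^2+2(i\epsilon-1)X]g'-3i\epsilon Xg=\Lambda_ng$$

are invariant under $n\to-n-1$. They have the solutions

$$\begin{aligned}
\phi_n&=X^{n+2-i\epsilon}\,{}_2F_1(-n-2+i\epsilon,\,-n+i\tau;\,-2n;\,2\kappa/X),\\
g_n&=X^{n+2-i\epsilon}\,{}_1F_1(n-1-i\epsilon;\,2n+2;\,-i\epsilon X).
\end{aligned} \tag{17}$$

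Define

$$Z=\frac{(\nu+1+i\epsilon)(\nu+2+i\epsilon)}{(\nu-i\epsilon)(\nu-1-i\epsilon)}.$$

By Gauss's connection formula, the in and out solutions of the first equation at $n=\nu$ are $\phi_\nu+\bar Zd\,\phi_{-\nu-1}$ and $\phi_\nu+\bar Z\bar d\,\phi_{-\nu-1}$. By Kummer's, the up and dn solutions of the second are $g_{-\nu-1}+Zc\,g_\nu$ and $g_{-\nu-1}+Z\bar c\,g_\nu$.

We use the MST solutions [13,14] in the following form, obtained from their spin $+2$ series through $R_{-2}=\Delta^2\bar R_{+2}$. Suppose $2\nu\notin\mathbb Z$, and put $n_+=\nu$ and $n_-=-\nu-1$. Then Eq. (2) has two Floquet solutions, each with two convergent expansions in $2\kappa<|X|<\infty$:

$$y_\pm=\sum_{j\in\mathbb Z}a_{\pm,j}\,\phi_{n_\pm+j}=\sum_{j\in\mathbb Z}b_{\pm,j}\,g_{n_\pm+j}.$$

Replacing each $\phi_{\nu+j}$ in $y_+$ by the corresponding in or out combination gives $y^{\rm in}$ or $y^{\rm out}$. Replacing each $g_{-\nu-1+j}$ in $y_-$ by the corresponding up or dn combination gives $y^{\rm up}$ or $y^{\rm dn}$.

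The terms added in each replacement form a multiple of the other Floquet solution. The multiple is fixed by the terms with $j=0$. Write $a_\pm=a_{\pm,0}$ and $b_\pm=b_{\pm,0}$, and set

$$Y_+=\frac{Zy_+}{b_+},\qquad Y_-=\frac{y_-}{b_-},\qquad k=\frac{|Z|^2}{\zeta^2}\,\frac{a_+b_-}{a_-b_+}.$$

Up to normalization, we obtain

$$\begin{aligned}
y^{\rm up}&=Y_-+cY_+,& y^{\rm in}&=Y_++\zeta^2k\,d\,Y_-,\\
y^{\rm dn}&=Y_-+\bar cY_+,& y^{\rm out}&=Y_++\zeta^2k\,\bar d\,Y_-.
\end{aligned} \tag{18}$$

For real $\nu$, Eq. (5) preserves each Floquet exponent modulo integers, so $\mathcal TY_\pm\propto Y_\pm$. Multiply both $Y_\pm$ by one phase so that $\mathcal TY_-=Y_-$. Then $\mathcal Ty^{\rm up}\propto y^{\rm dn}$ forces $\mathcal TY_+=Y_+$, and $\mathcal Ty^{\rm in}\propto y^{\rm out}$ forces $k$ to be real. By Eq. (7), the ratio $J[Y_+]/J[Y_-]$ is real.

The amplitudes $A_\pm=\sigma J[Y_\pm]/|C\,W(Y_+,Y_-)|^{1/2}$ are thus real up to a common phase. Substituting Eq. (18) into Eq. (8) gives

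$$F^{\rm H}_{\ell m}=2\mu^2\omega\,\zeta^2k\,{\rm Im}\,d\left|\frac{A_-+cA_+}{1-\zeta^2kcd}\right|^2,\qquad
F^\infty_{\ell m}=2\mu^2\omega\,{\rm Im}\,c\left|\frac{A_++\zeta^2kdA_-}{1-\zeta^2kcd}\right|^2.$$

The sign is correct because $k=1+O(\epsilon)$ and ${\rm Im}\,d$ has the sign of $\Omega-\Omega_{\rm H}$.

It remains to extract the Newtonian limit. As $v\to0$, we have $|C|\to L(L-2)$ and $|W(Y_+,Y_-)|\to(2\ell+1)\zeta$. For $p=0$,

$$J[r^{n+2}]\simeq S_2\,r^{n+2},\qquad S_2^2\to\tfrac12L(L-2)(2\ell+1)\Pi,$$

and for $p=1$,

$$J[r^{n+2}]\simeq2inuS_1\,r^{n+2},\qquad S_1^2\to\frac{(L-2)(2\ell+1)}{2L\Pi}.$$

Dropping the common phase, we therefore define $f_\pm$ by

$$A_-=\frac{\sqrt N}{\zeta}\,v^{2\nu+2+p}\hat Sf_-,\qquad A_+=\frac{\xi\sqrt N}{\zeta}\,v^{-2\nu+p}\hat Sf_+.$$

This gives Eqs. (14) and (15). Explicitly, with the constant fixed by $f_\pm(0)=1$,

$$f_\pm\propto\frac{\sigma\,v^{2n_\pm-p}}{\hat S}\,\frac{|J[y_\pm]|}{|C\,W(y_+,y_-)|^{1/2}}\left|\frac{Zb_-}{b_+}\right|^{\pm1/2}. \tag{19}$$

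We have assumed that $\nu$ is real, that $2\nu\notin\mathbb Z$, and that $a_\pm$ and $b_\pm$ do not vanish. Appendix B establishes these facts for small $v$.

### C. A form suited to truncation

Since $\delta=O(\epsilon^2)$, the pole of $c$ at $\delta=0$ contributes to the numerator of Eq. (14) at order $v^{2\ell-2}$. Its residue is rational, so it can be moved into the residual amplitude. Define

$$\begin{gathered}
T_0=-\frac{(2mv)^{2\ell+1}\,\epsilon\prod_{j=1}^\ell(j^2+\epsilon^2)}{2\delta\,(2\ell)!\,(2\ell+1)!},\\
f^{\rm H}=f_-+\xi T_0f_+,\qquad T=\xi\,(v^{-4\nu-2}c-T_0).
\end{gathered} \tag{20}$$

The numerator in Eq. (14) is then exactly $f^{\rm H}+Tf_+$. Property (i) also holds for $f^{\rm H}$, because $\nu_2$ is a nonzero rational number. Expanding Eq. (12), with $\psi$ the digamma function,

$$T=\frac{\xi(2mv)^{2\ell+1}(\ell!)^2}{2(2\ell)!(2\ell+1)!}\Big\{ie^{\pi\epsilon}-2\epsilon\big[\ln(2mv)+\psi(\ell+1)-\psi(2\ell+1)-\psi(2\ell+2)\big]+O(\epsilon^2\ln v)\Big\}. \tag{21}$$

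Since also $cd=O(v^{6\ell-3})$, we find

$$F^{\rm H}_{\ell m}=2m\mu^2N\,v^{4\nu+7+2p}\,\hat S^2\,{\rm Im}\,d\;k\,(f^{\rm H})^2\left[1+O(v^{2\ell+4}\ln v)\right]. \tag{22}$$

Equations (16) and (22) give every multipole with relative error $O(v^6)$. For each mode this estimate is uniform in the spin, including $q=0$, the superradiant threshold and $|q|\to1$.

## IV. Comparison with post-Newtonian results

### A. Comparison with the earlier factorization

Equations (1) and (14) imply $\tilde f^{\rm H}=h\sqrt k\,|f^{\rm H}+Tf_+|\,[1+O(v^9)]$, where

$$h^2=\frac{v^{4\delta}\,{\rm Im}\,d}{(1-\Omega/\Omega_{\rm H})\,({\rm Im}\,d)_{v=0}}.$$

With $B_m={\rm Im}\,\psi(3+imq/\kappa)$ and $D_j=j^2\kappa^2+m^2q^2$,

$$h=1-2m\Big[B_m+mq(1+\kappa)\Big(\frac1{D_1}+\frac1{D_2}\Big)+mq\sum_{j=3}^\ell\frac1{D_j}\Big]v^3+O(v^6\ln v).$$

We carry this expansion to $v^6$ and remove $h$ and $T$ from the amplitudes in Appendix B of Ref. [10]. For $\hat f_{\ell m}=\sqrt k\,f^{\rm H}$, this leaves

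$$\begin{aligned}
\hat f_{22}={}&1+2v^2+2qv^3+\Big(\frac{377}{42}-\frac{4q^2}{21}\Big)v^4+\frac{61q}{9}v^5+\Big(\frac{5244}{1225}+\frac{752q^2}{567}\Big)v^6\\
&+\Big(\frac{1646q}{63}-\frac{145q^3}{189}\Big)v^7+\Big(-\frac{470963}{11025}+\frac{5921q^2}{567}+\frac{25q^4}{126}\Big)v^8+\dots,\\
\hat f_{21}={}&1-\frac{2q}{3}v+\frac76v^2+\frac{10q}{3}v^3+\Big(\frac{355}{168}-\frac{1669q^2}{378}\Big)v^4\\
&+\Big(\frac{1373q}{252}+\frac{13q^3}{14}\Big)v^5+\Big(\frac{174319}{176400}+\frac{13649q^2}{2268}\Big)v^6+\dots,\\
\hat f_{33}={}&1+\frac72v^2+\frac{8q}{3}v^3+\Big(\frac{1549}{120}-\frac{5q^2}{6}\Big)v^4+\dots,\\
\hat f_{32}={}&1-\frac{3q}{4}v+\frac52v^2+\dots,\\
\hat f_{31}={}&1+\frac{29}{6}v^2-\frac{8q}{9}v^3+\Big(\frac{1195}{72}+\frac{q^2}{2}\Big)v^4+\dots.
\end{aligned} \tag{23}$$

All logarithms, polygamma functions, factors of $\kappa$ and spin-dependent denominators cancel, as property (i) requires. In particular, $T$ accounts for the term $-\frac{512}{15}(\gamma_E+\ln4v)v^8$ that remains in $\tilde f^{\rm H}_{22}/h$.

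Every coefficient in Eq. (23) through $v^5$ agrees with Eq. (16), which is derived independently. The coefficients beyond $v^5$ are converted from Ref. [10].

### B. Terms beyond the known orders

Equation (14) fixes infinitely many PN coefficients of the total flux. As an example, let $\mathcal E=\exp(-\frac{856}{105}v^6\ln v)$. To leading logarithmic order, $v^{4\delta}=\mathcal E^{m^2}$ for $\ell=2$, and $T=\frac{224}{107}v^2(\mathcal E^2-1)$ for the $(2,2)$ mode. Hence

$$\frac{F^{\rm H}}{\frac{32}{5}\mu^2v^{15}}=-\frac q4(1+3q^2)\,\mathcal E^4\left[1+\frac{448\,\mathcal E^2-127}{107}v^2\right]-\frac q{16}(4-3q^2)\,\mathcal E\,v^2+\dots \tag{24}$$

gives all terms $v^{6j}\ln^jv$ and $v^{6j+2}\ln^jv$, for every $j$.

The extremal limit can also be taken to all orders, since the residual functions are analytic at $|q|=1$. With $P=\epsilon-mq$, Stirling's formula gives

$${\rm Im}\,d\ \to\ {\rm sgn}(P)\,|2P|^{2\nu+1}e^{\pi\epsilon\,{\rm sgn}P}\,\mathcal G.$$

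## V. Conclusions

The horizon flux and the flux at infinity are determined exactly by the closed-form coefficients (10) and (11) and by convergent series that are polynomial in the spin at every order. Higher PN orders can only add rational numbers to these series. The reflection $\ell\to-\ell-1$ lets one calculation serve both fluxes, and we have used it to obtain every multipole through relative 2.5PN order.

We have not estimated $v_0$, and we do not claim that it is uniform in $\ell$. The derivation in Sec. III B applies beyond $v_0$ as long as its assumptions hold. Where $\nu$ becomes complex, one must return to Eq. (8). We have made no numerical comparison, so the accuracy of the truncated series near the innermost stable orbit remains to be measured.

## Appendix A: The kernel of the source carries no flux

Differentiating Eq. (2) $j$ times gives

$$\Delta y^{(j+2)}+[2iK+(j-1)\Delta']y^{(j+1)}+[j(j-3)-\lambda+2i\omega r(2j-3)]y^{(j)}+2i\omega j(j-4)y^{(j-1)}=0.$$

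Using these relations for $j=0,\dots,3$ in Eq. (6), we find

$$Q=-K|y''|^2-4\omega|y'|^2+{\rm Im}\left\{\bar y''\left[(\lambda+2+2i\omega r)y'+6i\omega y\right]\right\}. \tag{A1}$$

The angular Teukolsky–Starobinsky identity [23] states that $\mathcal L_{-1}\mathcal L_0\mathcal L_1\mathcal L_2S(\theta)$ is proportional to $S(\pi-\theta)$. The Wronskian of these two functions vanishes, so $S_0(S_5+2wS_4)+S_1S_4=0$. By Eq. (3), this is equivalent to

$$Q_\theta\equiv-wS_2^2-(\lambda+2)S_1S_2+6q\omega S_0S_2+4q\omega S_1^2=0. \tag{A2}$$

Now measure lengths in units of the orbital radius, and let $\alpha=qu^2$. On the orbit this amounts to the replacements

$$\beta\to u-\alpha,\quad \Delta\to1-2u^2+\alpha^2,\quad \Delta'\to2(1-u^2),\quad \omega\to wu,\quad K\to w\beta,\quad q\omega\to wu\alpha.$$

Equation (2) and $J[y]=0$ are two linear conditions on $(y,y',y'')$. If they are dependent, then $J$ vanishes on all solutions and Eq. (7) is trivial. Otherwise their solution is proportional to the cross product of their coefficient vectors:

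$$\begin{aligned}
y&=2\beta^3(u+\alpha)S_0-2i\beta(w\beta^2S_0+\Delta S_1),\\
y'&=\Delta S_2-\lambda\beta^2S_0-2i\left[(u+\beta)\Delta S_1+3wu\beta^2S_0\right],\\
y''&=2(1-u^2+\beta^2)S_2+8wu\beta S_1\\
&\quad-2i\left[\beta(\lambda S_1+wS_2)+6wu\beta^2S_0+2(1-u^2)(u+\beta)S_1\right].
\end{aligned}$$

Insert these in Eq. (A1), use $S_2=-2wS_1-\lambda S_0$, and collect the coefficients of $S_0^2$, $S_0S_1$ and $S_1^2$. They are, respectively,

$$-w\lambda(\lambda+6u\alpha),\qquad \lambda(\lambda+2)-4w^2(\lambda+3u\alpha),\qquad 2w(\lambda+2-2w^2+2u\alpha),$$

each multiplied by the common factor

$$-2\beta\left\{\lambda(\Delta+\beta^2)+2\beta^2\left[(u+\alpha)(u+\beta)-w^2\right]\right\}.$$

The three listed expressions are exactly the coefficients of $Q_\theta$. Hence $Q=0$.

## Appendix B: Rationality, convergence and reflection

At integer $\ell$, the two Floquet exponents differ by an integer when $\epsilon=0$. Perturbation theory then has small denominators, and we must show that they do not produce poles in $q$.

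Let $\mathcal R$ be the ring of power series in $\epsilon$, with coefficients in $\mathbb Q(i)[q]$, that converge for small $|\epsilon|$ uniformly on the complex disk $|q|\le2$. We call a series in $1+\epsilon\mathcal R$ a unit. Inverses and square roots of units are units.

The angular eigenvalue is simple at $q\omega=0$. In a basis of unnormalized Jacobi polynomials, the perturbation has rational matrix elements and the squared norms are rational. Analytic perturbation theory therefore gives $\lambda\in\mathcal R$, and $S_j\in\mathcal R$ up to one common constant.

### 1. Floquet solutions

Put $y=\sum_jt_j\,r^{s+2}$, with $s=j+\eta$ and $\eta$ small. Equation (2) becomes

$$[s(s+1)-\lambda-2]\,t_j+i\epsilon(s-2)\,t_{j-1}-2(s+3)(s+1+iqw)\,t_{j+1}+q^2(s+3)(s+4)\,t_{j+2}=0. \tag{B1}$$

At $\epsilon=\eta=0$, the diagonal term vanishes only at $j_+=\ell$ and $j_-=-\ell-1$. Prescribe $(t_{j_+},t_{j_-})=(1,0)$ or $(0,1)$, and divide every other equation by its diagonal term.

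In the norm $\sum_j|t_j|\varrho^j$, the off-diagonal operator has norm $O(|\epsilon|\varrho+1/\varrho)$. Its Neumann series therefore converges for $\varrho_0\le\varrho\le1/(\varrho_0|\epsilon|)$, with $\varrho_0$ independent of $q$. Call the two resulting functions $\Phi_\pm(r;\eta)$. They are sums over paths in $j$, and each upward step carries a factor $\epsilon$. Only finitely many paths contribute to $t_j$ at each order, so its Taylor coefficients in $(\epsilon,\eta)$ lie in $\mathbb Q(i)[q]$.

The two remaining equations form a matrix $\mathcal M$, whose entry $\mathcal M_{+-}$, for example, is equation $j_+$ evaluated on $\Phi_-$. Its entries have the following structure.

- A path from $j_-$ to $j_+$ has at least $2\ell+1$ upward steps. One of them ends at $j=2$ and carries the factor $s-2=\eta$. Thus $\mathcal M_{+-}$ is divisible by $\eta\,\epsilon^{2\ell+1}$.
- A path from $j_+$ to $j_-$ first enters $j\le-3$ with a factor $s+3=\eta$ or $s+4=\eta$. Thus $\mathcal M_{-+}$ is divisible by $\eta$.
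- At $\epsilon=0$, $\mathcal M_{\pm\pm}=\eta\,[\eta\pm(2\ell+1)]$. Thus each diagonal entry has a simple zero $\eta^0_\pm\in\epsilon\mathcal R$.

A closed path with at most two upward steps cannot reach the other resonant site. Through $\epsilon^2$, the $\eta^0_\pm$ therefore equal the exponents of nondegenerate perturbation theory. By Eq. (9), which is odd under $\ell\to-\ell-1$, these are $-i\epsilon\pm\nu_2\epsilon^2$.

Set $\eta=\eta^0_\pm+\epsilon^2x$. The equation $\det\mathcal M=0$ becomes

$$x\,[x\pm2\nu_2+O(\epsilon)]=O(\epsilon^{2\ell-1}).$$

The number $\nu_2$ is nonzero, rational and independent of $q$. The implicit function theorem then gives a root $x\in\epsilon^{2\ell-1}\mathcal R$.

Constancy of the Wronskian requires the two roots $\eta_\pm$ to sum to $-2i\epsilon$. Hence $\eta_\pm=-i\epsilon\pm\delta$, where $\delta/(\nu_2\epsilon^2)$ is a unit. For real parameters, Eq. (5) implies $\bar\delta=\pm\delta$, so $\delta$ is real. The null vectors of $\mathcal M$ give

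$$y_+=\Phi_++x_+\Phi_-,\qquad y_-=\Phi_-+x_-\Phi_+,\qquad x_+\in\epsilon^{-1}\mathcal R,\quad x_-\in\epsilon^{2\ell}\mathcal R, \tag{B2}$$

evaluated at $\eta_+$ and $\eta_-$, respectively.

From now on we count $j$ from each solution's own resonant site. Equation (B2) implies

$$t_j\in\epsilon^{\max(j,0)}\mathcal R\quad(|j|\le2\ell),\qquad t_j\in\epsilon^{\max(j,0)-1}\mathcal R\quad(|j|>2\ell). \tag{B3}$$

Re-expansion in powers of $X$ preserves these orders and adjoins $\kappa$ to the coefficients.

### 2. Normalization constants

Let $\tilde t_j$ be the coefficients in $X$, and let $n=n_\pm$. Then

$$a_\pm=\sum_{j\ge0}\tilde t_j\,\frac{(2\kappa)^j(n+3-i\epsilon)_j(n+1-i\tau)_j}{j!\,(2n+2)_j},\qquad
b_\pm=\sum_{j\ge0}\tilde t_{-j}\,\frac{(i\epsilon)^j(2-n+i\epsilon)_j}{j!\,(-2n)_j}, \tag{B4}$$

where $(\cdot)_j$ is the rising factorial. These sums are integrals of $y_\pm$, over a fixed large circle, against the Frobenius solutions of the adjoint hypergeometric and Kummer equations. They select the central terms of the MST series because the $\Lambda_{n+j}$ are distinct.

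The product $\kappa^j(n+1-i\tau)_j$ is a polynomial in $n,\kappa,\epsilon,q$. For $j\le2\ell$ no denominator is small, and the $j$th term is $O(\epsilon^j)$. For $j>2\ell$, each denominator has at most one factor $2\delta$. By Eq. (B3), the term is then $O(\epsilon^{j-3})$, and $j-3\ge2$. Thus $a_\pm$ and $b_\pm$ are units in $\mathcal R[\kappa]$, and only $j\le1$ contributes at first order.

The functions $\phi_n$ are normalized at infinity and solve an equation that is polynomial in $q$. Hence $a_\pm$ are even in $\kappa$. For $b_\pm$, continue $q$ around the point $1$ in the relation

$$y^{\rm up}\propto y_-+Zc\,(b_-/b_+)\,y_+.$$

This reverses $\kappa$ and leaves $y^{\rm up}$, $y_\pm$, $Z$ and $c$ unchanged. So $b_-/b_+$ is even in $\kappa$ too. It follows that $k$ is a unit in $\mathcal R$, and we showed in Sec. III B that it is real.

The Wronskian $W(y_+,y_-)$ is the constant term of a product of Laurent series. By Eq. (B3), it equals $-(2\ell+1)$ times a unit. The ratios $|C|/[L(L-2)]$ and $Z/\zeta$ are also units.

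### 3. Evaluation on the orbit

On the orbit, $r=v^{-2}(1-qv^3)^{2/3}$ and $\epsilon=2mv^3$. For small complex $v$, both $1/r$ and $\epsilon r$ are small, so the Neumann series converges uniformly. By Eq. (B3), $t_jr^j=O(v)$ for every $j\ne0$.

The noninteger powers cause no difficulty. The factor $r^{-i\epsilon}$ is a phase for real $v$, and $(v^2r)^{\pm\delta}$ is a unit. Equation (19) thus expresses $f_\pm$ as the modulus of a convergent series $1+O(v)$ with coefficients in $\mathbb Q(i)[q]$. Multiplying that series by its conjugate and taking the square root proves property (i).

### 4. Reflection

Fix an order in $v$ and take $\ell$ large enough that no contributing path meets the other resonant site. Equations (B1), (B4) and (4) then give the same rational expressions in $n=\ell$ or $n=-\ell-1$ for the two solutions. The exchange $\nu\to-\nu-1$ inverts $Z$ and leaves $|W|$ unchanged. By Eq. (19), it remains only to show that the angular data are invariant.

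Let $Y$ be the spherical harmonic of spin weight $-2$. Its neighbors $Y^\pm\propto Y_{\ell\pm1}$ are determined by

$$\cos\theta\,Y=Y^++Y^-+\frac{2m}{L}Y,\qquad -\sin\theta\,\partial_\theta Y=-\ell Y^++(\ell+1)Y^-+\frac{2m}{L}Y. \tag{B5}$$

These relations are invariant under $\ell\to-\ell-1$ combined with $Y^+\leftrightarrow Y^-$. The same operation exchanges the perturbative denominators $L-(\ell\pm j)(\ell\pm j+1)$. At fixed parity, the unperturbed ratios of the $S_j$ depend only on $L$ and $m$. The perturbation series for $\lambda$ and for the normalized $S_j$, divided by their common Newtonian constant, are therefore invariant. This proves property (ii).

## Appendix C: Expressions for the residual amplitudes

### 1. The resonant terms

By Eq. (B2), replacing $y_+$ by $\Phi_+$ changes $f_+$ only at order $v^{4\ell-1}$. For $y_-$, consider the combination $y^{\rm up}=y_-+Zc(b_-/b_+)y_+$ as $\epsilon\to0$ at fixed $\omega r$. Equations (12) and (B2) show that its coefficient of $\Phi_+$ has the form

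$$\epsilon^{2\ell+1}\left[c_{-1}/\epsilon+c_0+O(\epsilon\ln\epsilon)\right].$$

By continuous dependence on parameters, the outgoing solution tends to the flat-space one. That solution is a finite Laurent series running from $r^{1-\ell}$ to $r^3$, so it has no $r^{\ell+2}$ term. Hence $c_{-1}=c_0=0$.

Together with Eq. (21), this shows that $f^{\rm H}$ is given by Eq. (19) with $y_-$ replaced by $\Phi_-$, up to $O(v^{2\ell+4}\ln v)$. Through $v^5$ we may therefore use the nonresonant series for every $\ell\ge2$.

### 2. Radial function

Let $n=\ell$ or $n=-\ell-1$, and write $R=r^2\Psi$. Put $z=\omega r$, $x=1/r$, $\alpha=q/r$ and $\vartheta=r\partial_r$. We need ${\rm Re}\,\Psi$ through $v^5$ and ${\rm Im}\,\Psi$ through $v^4$. Using $\lambda=L-2-2mq\omega(1+4/L)+\dots$, the radial equation to this accuracy is

$$\begin{aligned}
\Big\{&\vartheta(\vartheta+1)-L+z^2-4iz+x\left[2z^2+4iz-2\vartheta(\vartheta+2)\right]\\
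&+w\alpha\left[8z/L-4i-4ix-4zx\right]+\alpha^2\left[(\vartheta+1)(\vartheta+2)+w^2\right]\Big\}\Psi=0.
\end{aligned}$$

We fix the normalization by omitting the constant monomials $zx$ and $z\alpha$. Solving term by term gives

$$\begin{aligned}
\frac{\Psi}{r^n}={}&1+\frac{2iz}{n+1}-(n+2)x-\frac{2iw\alpha}{n}-\frac{(n+9)z^2}{2(n+1)(2n+3)}-\frac{i(n+4)z^3}{(n+1)(n+2)(2n+3)}\\
&+\frac{(n^2+19n+50)z^4}{8(n+1)(n+2)(2n+3)(2n+5)}+\frac{(n^3-10n^2-43n-48)z^2x}{2(n+1)^2(2n+3)}\\
&+\frac{(n^2-1)(n+2)x^2}{2n-1}+\frac{n(n+1)(n+2)+w^2(n-8)}{2n(2n-1)}\alpha^2\\
&+\frac{i(n^3-3n^2-17n-21)wz^2\alpha}{n(n+1)^3(2n+3)}+\frac{2i(n+1)w\alpha x}{n}\\
&+\frac{8(n^2+4n+5)wz^3\alpha}{n(n+1)^3(n+2)(2n+3)}+\frac{2(n+5)wz\alpha x}{n(n+1)}.
\end{aligned} \tag{C1}$$

For $n=-3$ the monomial $z^5$ is resonant, but its coefficient is imaginary and is not needed. With $\hat\vartheta=\vartheta-irK/\Delta$, Eq. (4) reads

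$$e^{i\Theta}J=r^2\left\{S_2+2iS_1\left[(u-\alpha)\hat\vartheta-\alpha\right]-(u-\alpha)^2S_0(\hat\vartheta+2)(\hat\vartheta-1)\right\}\Psi. \tag{C2}$$

Equations (3) and (A2) fix the ratios of the $S_j$. The relevant root is $S_1/S_2=-w/L+O(q\omega)$ for $p=0$, and $S_2/S_1=4q\omega/L+O(q^2\omega^2)$ for $p=1$.

Let $\hat J$ be Eq. (C2) divided by $r^{n+2}S_2$ for $p=0$, or by $2inur^{n+2}S_1$ for $p=1$. The imaginary terms of orders $v$ and $v^2$ in $\hat J$ cancel. Hence $|\hat J|={\rm Re}\,\hat J+O(v^6)$.

### 3. Normalization and result

Put $\chi=m^2qv^3$. Equation (B5) gives $S=Y+(2q\omega/L)(\sin\theta\,\partial_\theta+2m/L)Y$ to first order. This multiplies $S_2$ by $1-2\chi/L$ when $p=0$, and $S_1$ by $1-8\chi(L+1)/[L^2(L-2)]$ when $p=1$. To the same order, $|Z|=\zeta$ and

$$\begin{gathered}
\frac{|C|}{L(L-2)}=1-\frac{4\chi}{L},\qquad \frac{|W(y_+,y_-)|}{2\ell+1}=1-\frac{4(2L-1)}{L^2}\chi,\\
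\left|\frac{a_+}{a_-}\right|=\left|\frac{b_-}{b_+}\right|=1+\frac{4(2\ell+1)}{L^2}\chi.
\end{gathered} \tag{C3}$$

The last line follows from Eq. (B4) and gives $k$ in Eq. (16). Equation (19) becomes

$$f(n)=\begin{cases}
\left[1+\chi\left(\dfrac4{n^2}-\dfrac4{L^2}\right)\right]\dfrac{(1-qv^3)^{(2n+3)/3}}{1-2u^2+qu^3}\,{\rm Re}\,\hat J,&p=0,\\[12pt]
\left[1+\chi\left(\dfrac4{n^2}+\dfrac{2(L-8)}{L(L-2)}\right)\right]\dfrac{(1-qv^3)^{(2n+1)/3}}{1-2qu^3+q^2u^4}\,{\rm Re}\,\hat J,&p=1.
\end{cases} \tag{C4}$$

Finally, substitute $z=wu$, $x=u^2$, $\alpha=qu^2$, $u=v(1-qv^3)^{-1/3}$ and $w=m(1-qv^3)$.

For $\ell+m$ even,

$$f(n)=1+e_2v^2+qe_3v^3+(e_4+q^2e_4')v^4+qe_5v^5+O(v^6), \tag{C5}$$

where

$$\begin{aligned}
e_2={}&1-n-\frac{m^2(n+9)}{2(n+1)(2n+3)},\qquad e_3=\frac{4m^2}{n^2}-\frac{2(n+6)}3,\\
e_4={}&\frac{n^4-5n^3+10n^2-6n+2}{(n-1)(2n-1)}+m^2\left[\frac{2(n-2)}{n(n-1)}+\frac{n^4-3n^3-55n^2-149n-114}{2(n+1)^2(n+2)(2n+3)}\right]\\
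&+\frac{m^4(n^2+19n+50)}{8(n+1)(n+2)(2n+3)(2n+5)},\\
e_4'={}&\frac{n^2(n+7)+m^2(n-8)}{2n(2n-1)},\\
e_5={}&\frac{2(n-2)(n+1)}{n-1}+\frac{2(n^2+n-11)}3+m^2\left[\frac8{n^2-1}-\frac6n+\frac{n^3+19n^2+82n+108}{3(n+1)(n+2)(2n+3)}\right]\\
&-\frac{2m^4(n^4+9n^3+25n^2+27n+18)}{n^2(n+1)^3(n+2)(2n+3)}.
\end{aligned}$$

For $\ell+m$ odd,

$$f(n)=1-\frac{n+1}{n}qv+o_2v^2+qo_3v^3+(o_4+q^2o_4')v^4+(qo_5+q^3o_5')v^5+O(v^6), \tag{C6}$$

where

$$\begin{aligned}
o_2={}&-\frac{(n-1)(n+2)}n-\frac{m^2(n+4)}{2(n+2)(2n+3)},\\
o_3={}&\frac{n+11}3+m^2\left[\frac4{n^2}+\frac4{(n+1)^2}+\frac{n-21}{2n(2n+3)}\right],\\
o_4={}&\frac{(n^2-1)(n^2-4)}{n(2n-1)}+\frac{m^2(n^4-19n^2-46n-36)}{2n(n+1)(n+2)(2n+3)}+\frac{m^4(n+6)}{8(n+2)(2n+3)(2n+5)},\\
o_4'={}&\frac{11n^2-29n-22}{6(2n-1)}+m^2\left[\frac{n+22}{2n(2n-1)}-\frac{8(n+1)}{n^3}\right],\\
o_5={}&\frac{(n-1)(n+2)(n^2-16n+10)}{3n(2n-1)}\\
&+m^2\left[\frac{2(n+4)}{n^3}-\frac{2(3n+1)}{n(n+1)^2}-\frac6{n(n-1)(n+2)}-\frac{n^2+41n+88}{6(n+2)(2n+3)}\right]\\
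&-\frac{m^4}{n(n+1)(n+2)(2n+3)}\left[\frac{(n+4)(n^2+n+2)}{n(n+1)}+\frac{n^3+8n^2+41n+90}{8(2n+5)}\right],\\
o_5'={}&-\frac{(n+1)(n-3)\left[n(n-1)+m^2\right]}{2n(n-1)(2n-1)}.
\end{aligned}$$

No denominator vanishes for integers $n\ge2$ or $n\le-3$. This completes the proof of property (iii).
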